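\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{theor}{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ai}{{\mathcal A}_{\infty}}
\newcommand{\Oi}{\hat\Omega_*\Ai}
\newcommand{\di}{{\rm d}}
\newcommand{\ra}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Maslov index, eta-forms and the Cayley transform]
{Noncommutative Maslov Index, Eta-Forms\\ and the Cayley Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56 (53D12, 58J28, 46L87)}
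\keywords{Maslov index, eta-form, Cayley transform, Chern--Simons form}

\begin{abstract}
We give a short proof of Wahl's formula expressing the Chern character of the
Maslov index of three pairwise transverse Lagrangian projections over a
$C^*$-algebra as a sum of three $\eta$-forms. No index theorem is used. The
$\eta$-form of a pair is the Chern--Simons form of a path of Cayley transforms
with explicit integral kernels. This leads to a variation formula, which
reduces the theorem to the integral of $\sin^{2k}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper contains an elementary proof of the main theorem of \cite{w1}, the
noncommutative version of the relation between the Maslov triple index and
$\eta$-invariants.

Two Lagrangian subspaces of a symplectic vector space define boundary
conditions for a Dirac operator on $[0,1]$, and hence an $\eta$-invariant.
Cappell, Lee and Miller \cite{clm} showed that the cyclic sum of these
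invariants over a triple of Lagrangian subspaces is its Maslov index. Bunke and
Koch \cite{bk} extended this to families, and Wahl \cite{w1} to modules over a
$C^*$-algebra. Both extensions are deduced from an Atiyah--Patodi--Singer index
theorem on a surface with boundary and six cylindrical ends. Over a
$C^*$-algebra this calls for Fredholm theory on Hilbert modules and for a
theory of heat semigroups and superconnections with Banach algebra
coefficients, which together fill most of \cite{w1}.

Let $\A$ be a unital $C^*$-algebra and $\Ai$ a smooth subalgebra as in
\S\ref{forms}. The result is:

\begin{theor}
If $P_0,P_1,P_2\in M_{2n}(\Ai)$ are pairwise transverse Lagrangian projections,
then
$$\ch\tau(P_0,P_1,P_2)=[\eta(P_0,P_1)+\eta(P_1,P_2)+\eta(P_2,P_0)]
\in H^{dR}_*(\Ai)\ .$$
\end{theor}

The definition of the right hand side needs a comment. The superconnection of a
pair involves a unitary function $U$ on $[0,1]$, which we call a gauge. In
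\cite{w1} the form $\eta(P_0,P_1)$ is introduced as a limit over gauges that
concentrate at the boundary. This limit can be taken inside the integrals
defining the $\eta$-form, as in the computation in \cite[\S4.1.3]{w1}, or
outside, as in the wording of the definition there. The first reading gives a
form that depends only on the pair (\S\ref{limit}). The second does depend on
the gauges, contrary to what is stated there (\S\ref{depend}). The three gauges
then have to match, as they do in the proof in \cite{w1}. Theorem \ref{main}
establishes the formula under both readings. A later note by Wahl \cite{w2}
returns to the subject and corrects an error in the earlier work. Only its
abstract and opening lines were available to us, so we have not compared its
arguments with ours and claim no priority for \S\ref{depend}.

Our proof takes place on the interval. A Laplace transform turns the
$\eta$-form of the Dirac operator $D$ into the Chern--Simons form of the path of
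unitaries $(i\lambda-D)(D+i\lambda)^{-1}$, $\lambda\ge 0$, up to conjugation by
the gauge. By Stokes' theorem its variation is a boundary term at
$\lambda=\infty$, which can be read off from the resolvent kernel. There is one
contribution from each endpoint of the interval, and these cancel in the cyclic
sum. It remains to evaluate the sum on a normal form.

The use of the Laplace and Cayley transforms for superconnection forms goes
back to Quillen \cite{q}. Melrose and Rochon \cite{mr} treat $\eta$-forms as
integrals of the odd Chern character along paths of invertible operators, and
our Stokes argument is the standard one used there. In degree zero the
variation formula is known \cite{clm}, \cite{lw}. The normal form of a triple is
taken from \cite[\S1.4.2]{w1} and reproved below. What is added here is the
explicit treatment of the Cayley transform on the interval, which takes the
place of the index theorem.

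\subsection*{Summary}
Section 1 fixes the algebraic setting. In Section 2 we write down the heat
kernel and define the $\eta$-form. Section 3 is devoted to the Cayley transform
and the variation formula, from which the theorem is deduced in Section 4. No
result of \cite{w1} or \cite{bk} is used.

\subsection*{Notation and conventions}
We write $|\cdot|$ for an arbitrary continuous submultiplicative seminorm on
matrices of differential forms. Estimates, convergence and smoothness are meant
with respect to each such seminorm, on which the generic constants $C,c>0$ may
depend. The differential on forms is $\di$, differentiation in $x\in[0,1]$ is
$\ra$ or a prime, and differentiation in the parameter of a path is a dot.

\section{Preliminaries}

\subsection{Differential forms}
\label{forms}

As in \cite{w1}, let $\Ai$ be the limit of a projective system
$(\A_i)_{i\ge0}$ of unital involutive Banach algebras with injective connecting
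maps and $\A_0=\A$. It is assumed that $\Ai$ is dense in each $\A_i$ and that
each $\A_i$ is closed under the holomorphic functional calculus of $\A$. Then
$M_n(\A_i)$ and $M_n(\Ai)$ are closed under the holomorphic functional calculus
of $M_n(\A)$, and $K_0(\Ai)\cong K_0(\A)$ \cite[A.2.1, A.2.2]{bo}.

Let $\Oi=\prod_m \Ai\otimes_\pi(\Ai/\mathbb C)^{\otimes_\pi m}$ be the universal
graded differential algebra \cite{kar}. It is a locally $m$-convex Fr\'echet
algebra. The trace $\tr$ of a matrix of forms is taken in the complex
$\Oi/\ov{[\Oi,\Oi]_s}$, where $[\ ,\ ]_s$ is the supercommutator. For elements
of this complex we write $\alpha\equiv\beta$ if $\alpha-\beta$ lies in the
closure of the range of $\di$. The de Rham homology $H^{dR}_*(\Ai)$ consists of
the closed elements modulo $\equiv$. Note that if $\alpha\equiv\beta$ and $\beta$
is closed, then $\alpha$ is closed as well. The Chern character
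$K_0(\A)\to H^{dR}_*(\Ai)$ is induced by the closed forms
$$\ch_{2k}(p)=\frac{(-1)^k}{k!}\tr p(\di p)^{2k}\ ,\qquad p=p^2\in M_n(\Ai)\ .$$

\begin{ddd}
The {\sc Chern--Simons form} of a smooth path of unitaries $v(s)\in M_n(\Ai)$
has the components
$$\cs_{2k}(v)=\gamma_k\int\tr\bigl(v^*\dot v\,(v^*\di v)^{2k}\bigr)\,ds\ ,
\qquad \gamma_k=\frac{i\,k!}{\pi\,(2k)!}\ .$$
\end{ddd}

\begin{lem}
\label{bott}
Let $p\in M_n(\Ai)$ be a selfadjoint projection and $F=2p-1$. The path
$v(s)=e^{-isF}$, $s\in[0,\pi]$, satisfies $\cs(v)=\ch(p)-\ch(1-p)$.
\end{lem}

\begin{proof}
We have $v^*\dot v=-iF$ and $\di v=-2i\sin s\,\di p$. Since $\di p$
anticommutes with $F$, it follows that $(v^*\di v)^2=-4\sin^2s\,(\di p)^2$. From
$\int_0^\pi 4^k\sin^{2k}s\,ds=\pi\binom{2k}{k}$ we get
$\cs_{2k}(v)=\frac{(-1)^k}{k!}\tr F(\di p)^{2k}$.
\end{proof}

\subsection{Lagrangian projections and the Maslov index}

Let $I_0=\diag(i,-i)$ on $\A^n\oplus\A^n$. A selfadjoint projection $P$ is
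{\sc Lagrangian} if $PI_0=I_0(1-P)$. Comparing blocks shows that this means
$$P=P(u):=\tfrac12\begin{pmatrix}1&u^*\\u&1\end{pmatrix}$$
for a unitary $u$. The range of $P(u)$ is the graph of $u$. Two projections are
{\sc transverse} if $\A^{2n}$ is the direct sum of their ranges. For
$P(u_0),P(u_1)$ this holds if and only if $u_0-u_1$ is invertible. From now on
all Lagrangian projections have entries in $\Ai$, and we often write $u$ in
place of $P(u)$.

Let $P_j=P(u_j)$, $j=0,1,2$, be pairwise transverse, and decompose
$x\in\Ran P_0$ as $x_1+x_2$ with $x_j\in\Ran P_j$. The {\sc Maslov index}
$\tau(P_0,P_1,P_2)\in K_0(\A)$ is the class of the hermitian form
$h(x,y)=\langle x_2,I_0y_1\rangle$ on $\Ran P_0$, that is, the class of its
positive part minus the class of its negative part. It does not change if the
triple is conjugated by a unitary commuting with $I_0$.

\begin{lem}
\label{normal}
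There is a selfadjoint projection $p\in M_n(\Ai)$ with
$\tau(P_0,P_1,P_2)=[p]-[1-p]$ such that $(u_2^*u_0,u_2^*u_1,1)$ is joined to
$(-1,-iF,1)$, $F=2p-1$, by a smooth path of pairwise transverse triples.
\end{lem}

\begin{proof}
After conjugation by $\diag(1,u_2^*)$ we may assume that $u_2=1$. The unitaries
transverse to $1$ are the elements $(a-i)(a+i)^{-1}$ with $a=a^*$, and two of
them are transverse if and only if the difference of the corresponding $a$ is
invertible. Let $a_0,a_1$ correspond to $u_0,u_1$ and put $b=a_1-a_0$. The
elements of $\Ran P_0$ are
$$\bigl((a_0+i)\xi,(a_0-i)\xi\bigr)
=\bigl((a_1+i)\xi,(a_1-i)\xi\bigr)-(b\xi,b\xi)\ ,\qquad \xi\in\A^n\ .$$
In this parametrization $h(\xi,\zeta)=2\langle\xi,b\zeta\rangle$. Hence we can
take for $F$ the sign of $b$. The path is given by $a_0(s)=(1-s)a_0$ and
$a_1(s)=(1-s)a_1+sF$.
\end{proof}

\section{The $\eta$-form}

By a {\sc kernel} we mean a function on $[0,1]^2$ with values in $M_{2n}(\Oi)$
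whose restrictions to $\{x<y\}$ and $\{x>y\}$ extend continuously to the closed
triangles. Kernels are multiplied as integral operators, and the product of two
kernels is continuous. For a continuous kernel let
$\Tr K=\int_0^1\tr K(x,x)\,dx$. On products of at least two kernels $\Tr$ is
graded cyclic, and it commutes with $\di$.

\subsection{The heat kernel}

Fix a transverse pair $P_0=P(u_0)$, $P_1=P(u_1)$. Let $D=I_0\ra$ on
$L^2([0,1],\A^{2n})$ with the boundary conditions $P_jf(j)=f(j)$, that is
$f_2(j)=u_jf_1(j)$, for $j=0,1$. Since $1\notin\sigma(u_0^*u_1)$, we can write
$$w:=u_0^*u_1=e^{2ia}\ ,\qquad a=a^*\in M_n(\Ai)\ ,\quad
\sigma(a)\subset(0,\pi)\ .$$

For $x\in[0,1]$ set $\tilde f(x)=f_1(x)$ and $\tilde f(-x)=u_0^*f_2(x)$. This
identifies $D$ with $i\ra$ acting on the functions on $\mathbb R$ that satisfy
$\tilde f(x-2)=w\tilde f(x)$. In particular $D$ is selfadjoint and invertible.
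Identities between kernels of functions of $D$ can therefore be checked by the
functional calculus, if one wishes in a faithful representation of $\A$.

With $g_t(\xi)=(4\pi t)^{-1/2}e^{-\xi^2/4t}$, Poisson summation gives
\begin{equation}
\label{theta}
\Theta_t(\xi):=\sum_{j\in\mathbb Z}g_t(\xi+2j)\,w^j
=\tfrac12\sum_{l\in\mathbb Z}e^{-t(a+\pi l)^2-i(a+\pi l)\xi}\ .
\end{equation}
The operator $e^{-tD^2}$ maps $\tilde f$ to
$g_t*\tilde f=\int_{-1}^1\Theta_t(\cdot-y)\tilde f(y)\,dy$. Thus its kernel is
$$H_t(x,y)=\begin{pmatrix}\Theta_t(x-y)&\Theta_t(x+y)u_0^*\\
u_0\Theta_t(-x-y)&u_0\Theta_t(y-x)u_0^*\end{pmatrix}\ .$$

\begin{lem}
\label{heat}
The series \eqref{theta} converge in $M_n(\Ai)$. For $t>0$ and $r=0,1$:
\begin{enumerate}
\item $|D^rH_t(x,y)|\le Ct^{-(r+1)/2}e^{-ct}$.
\item The integral of $|D^rH_t(x,y)|$ over either variable is at most
$Ct^{-r/2}e^{-ct}$.
\item $|\Theta_t'(j)|\le Ce^{-ct}$ for $j=0,\pm1,\pm2$. Hence
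$|DH_t(x,y)|\le Ce^{-ct}$ if $x,y\in\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\xi|\le2$. For $t\le1$ we use the first series. Since $|w^j|\le C^{|j|+1}$,
the terms with $|j|\ge2$ have a bounded sum, and so do their derivatives. For
the other three terms the estimates are elementary; in (3) note that
$g_t'(0)=0$.

For $t\ge1$ we use the second series. On a fixed contour close to $\sigma(a)$
we have ${\rm Re}\,(z+\pi l)^2\ge c(1+l^2)$ for all $l$. Cauchy's formula gives
$|e^{-t(a+\pi l)^2}|\le Ce^{-ct(1+l^2)}$, and therefore
$|\Theta_t(\xi)|+|\Theta_t'(\xi)|\le Ce^{-ct}$.
\end{proof}

\subsection{Definition and convergence}

A {\sc gauge} is a smooth function $U=\diag(U^+,U^-)$ from $[0,1]$ to the
unitaries in $M_{2n}(\Ai)$ that commute with $I_0$. It defines the connection
$$\nabla=U^*\circ\di\circ U=\di+\theta\ ,\qquad\theta=U^*\di(U)\ ,$$
and a measure on $[0,1]$ with values in matrices of one-forms,
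$$R=R_U:=I_0\theta'(x)\,dx+I_0(\nabla P_0)\,\delta_0-I_0(\nabla P_1)\,\delta_1\ ,
\qquad \nabla P_j=\di P_j+[\theta(j),P_j]\ .$$
For kernels $K,L$ we write $(KRL)(x,y)=\int K(x,z)R(dz)L(z,y)$.

\begin{ddd}
Let $T_0(t)=\Tr DH_t$, and for $m\ge1$ let
\begin{equation}
\label{volt}
T_m(t)=\int_{t_0+\dots+t_m=t}\Tr\bigl(DH_{t_0}RH_{t_1}\cdots RH_{t_m}\bigr)\,
dt_1\dots dt_m\ ,
\end{equation}
where all $t_j>0$. The {\sc $\eta$-form} $\eta(P_0,P_1;U)$ is the even form with
components
$$\eta_{2k}=\frac{(-1)^k}{\sqrt\pi}\int_0^\infty t^{-k-1/2}\,T_{2k}(t)\,dt\ .$$
We set $\eta(P_0,P_1):=\eta(P_0,P_1;1)$.
\end{ddd}

We call $U$ {\sc adapted} if it is constant near $0$ and $1$ and both
$U(j)P_jU(j)^*$ have complex entries. Then $\nabla P_j=0$, and $R$ is the
function $[D,\nabla]$. If $\sigma$ is an odd variable with $\sigma^2=1$, the
superconnection $A_t=\nabla+\sqrt t\,\sigma D$ has curvature
$tD^2+\sqrt t\,\sigma R$. In this case our definition is the Volterra expansion
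of
$$\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\Tr_\sigma De^{-A_t^2}\,dt\ ,\qquad
\Tr_\sigma(K+\sigma L)=\Tr K\ ,$$
which is the form $\eta(A_I)$ of \cite[\S4.1.3]{w1}. (By Lemma \ref{heat} the
trace may be taken before or after the integration over the simplex.)
Multiplying $U$ from the left by a gauge with complex entries does not change
$\theta$, so the choice of the two complex projections is immaterial.

\begin{prop}
\label{conv}
The integrals defining $\eta(P_0,P_1;U)$ converge absolutely. The component of
degree zero is $\eta_0=\tr(1-2a/\pi)$, independently of $U$.
\end{prop}

\begin{proof}
Let $m\ge2$. Cyclicity allows us to merge the first and the last heat kernel in
\eqref{volt}:
\begin{equation}
\label{cyc}
T_m(t)=\int_{t_1+\dots+t_m=t}
\Tr\bigl(RH_{t_1}\cdots RH_{t_{m-1}}R\,(t_mDH_{t_m})\bigr)\,dt_1\dots dt_{m-1}\ .
\end{equation}
Here the trace is an integral over $m$ cyclically ordered points, each taken
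with respect to $R$. We split every $R$ into its smooth part and its boundary
part and apply Lemma \ref{heat}.

If only boundary parts occur, then by (1) and (3) the integrand is bounded by
$Ce^{-ct}\,t\,(t_1\cdots t_{m-1})^{-1/2}$. Otherwise one of the points is
integrated against a bounded density. It is an argument of some $H_{t_l}$ with
$l<m$. We apply (2) to this factor and (1) to the others, and obtain the bound
$Ce^{-ct}\prod_{j\ne l,m}t_j^{-1/2}$. In both cases integration over the simplex
gives at most $Ct^{m/2}e^{-ct}$, after decreasing $c$. This proves convergence
for $k\ge1$.

Furthermore $T_0(t)=2i\tr\Theta_t'(0)$, so the integral for $k=0$ converges by
(3). For $z\in(0,\pi)$ the $\eta$-invariant of the sequence $z+\pi\mathbb Z$ is
given by the Hurwitz zeta function:
$$\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\sum_l(z+\pi l)e^{-t(z+\pi l)^2}dt
=\zeta(0,\tfrac z\pi)-\zeta(0,1-\tfrac z\pi)=1-\frac{2z}\pi\ .$$
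The formula for $\eta_0$ follows from \eqref{theta} by substituting $a$ for $z$.
\end{proof}

\subsection{Gauges concentrated at the boundary}
\label{limit}

This subsection only serves to compare our notation with that of \cite{w1}. We
have $H_t(j,\cdot)=P_jH_t(j,\cdot)$ and $H_t(\cdot,j)I_0P_j=0$. Hence an
integration by parts gives
$$H_tR_UH_{t'}=H_tR_1H_{t'}+(DH_t)\,\theta H_{t'}-H_t\,\theta(DH_{t'})\ ,$$
where $R_1$ belongs to the gauge $1$, and
$$(H_tR_1H_{t'})(x,y)=H_t(x,0)I_0\,\di H_{t'}(0,y)-H_t(x,1)I_0\,\di H_{t'}(1,y)\ .$$
Let $U_\ve$ be adapted gauges with $U_\ve=1$ on $[\ve,1-\ve]$ and with
$\theta_\ve$ uniformly bounded. Then $H_tR_{U_\ve}H_{t'}\to H_tR_1H_{t'}$
uniformly as $\ve\to0$. This is the limit computed in \cite[\S4.1.3]{w1}.
Writing $H_t=H_{t/2}H_{t/2}$, we see that the integrand of \eqref{volt} converges
pointwise to the one for the gauge $1$. So taking the limit inside the
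integrals yields $\eta(P_0,P_1)$, whatever the choice of $U_\ve$.

\section{The Cayley transform}

\subsection{The resolvent}

For $\lambda\ge0$ let $\rho=(\lambda-iD)^{-1}$ and $q=e^{-\lambda}$, and put
$$\rho^0(x,y)=e^{-\lambda|x-y|}\diag(1_{x>y},1_{x<y})\ ,\qquad
E(x)=\diag(e^{-\lambda x},e^{-\lambda(1-x)})\ ,$$
$$S=\begin{pmatrix}0&u_0^*\\u_1&0\end{pmatrix}\ .$$
The matrix $S$ is unitary and $S^2=\diag(w,u_1wu_1^*)$. Hence $1-qS$ is
invertible for all $q\in[0,1]$.

The solutions of $(\lambda-iI_0\ra)f=g$ are $f=\rho^0g+E\xi$, where
$\xi=(f_1(0),f_2(1))$. The boundary conditions say that
$\xi=S\,(f_1(1),f_2(0))=S\bigl(q\xi+\int_0^1E(1-y)g(y)\,dy\bigr)$. Therefore
\begin{equation}
\label{res}
\rho(x,y)=\rho^0(x,y)+E(x)(1-qS)^{-1}S\,E(1-y)\ .
\end{equation}
On each closed triangle this is smooth in $x,y,\lambda$ and along smooth paths
of transverse pairs.

\begin{lem}
\label{green}
For any gauge, $\di(U\rho U^*)=-i\,U\rho R\rho\,U^*$.
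\end{lem}

\begin{proof}
Let $L=\lambda-iI_0\ra$. For a continuously differentiable function $g$ with
values in $(\Oi)^{2n}$, integration by parts gives
$$g=\rho Lg-i\rho(\cdot,0)I_0g(0)+i\rho(\cdot,1)I_0g(1)\ .$$
By \eqref{res} the matrix $\rho(x,0)$ is a left multiple of the row
$(1,u_0^*)$, and $\rho(x,1)$ is a left multiple of $(u_1,1)$. Thus
$\rho(\cdot,j)I_0P_j=0$.

Now let $f$ be continuous, $\varphi=\rho f$ and $g=\nabla\varphi$. Applying
$\nabla$ to $L\varphi=f$ and to $\varphi(j)=P_j\varphi(j)$ gives
$$Lg=\nabla f-iI_0\theta'\varphi\ ,\qquad
g(j)=(\nabla P_j)\varphi(j)+P_jg(j)\ .$$
It follows that $\nabla\rho f-\rho\nabla f=-i\rho R\rho f$, which is the
assertion.
\end{proof}

\subsection{The $\eta$-form as a Chern--Simons form}

The {\sc Cayley transform}
$$\Phi:=U(1-2\lambda\rho)U^*=-U(\lambda+iD)(\lambda-iD)^{-1}U^*$$
is unitary and differs from $1$ by a kernel. At $\lambda=0$ it equals $1$. We
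define the kernels $X=\Phi^*\ra_\lambda\Phi$ and $\omega=\Phi^*\di\Phi$.

\begin{prop}
\label{cayley}
For $k\ge1$
$$\eta_{2k}(P_0,P_1;U)=\gamma_k\int_0^\infty\Tr X\omega^{2k}\,d\lambda\ .$$
\end{prop}

\begin{proof}
Let $G=\rho\rho^*=(D^2+\lambda^2)^{-1}$. By Lemma \ref{heat}(1) the integrals
$$G=\int_0^\infty e^{-\lambda^2t}H_t\,dt\ ,\qquad
DG^2=\int_0^\infty e^{-\lambda^2t}\,t\,DH_t\,dt$$
converge uniformly on $[0,1]^2$. Since \eqref{cyc} is a convolution,
$$\hat T(\lambda):=\int_0^\infty e^{-\lambda^2t}\,T_{2k}(t)\,dt
=\Tr\bigl((RG)^{2k-1}R\,DG^2\bigr)\ .$$
We insert
$t^{-k-1/2}=\frac{2}{\Gamma(k+1/2)}\int_0^\infty\lambda^{2k}e^{-\lambda^2t}d\lambda$
in the definition of $\eta_{2k}$. By Prop.~\ref{conv} the integrations can be
interchanged, so that
$$\eta_{2k}=\frac{2(-1)^k}{\sqrt\pi\,\Gamma(k+\frac12)}
\int_0^\infty\lambda^{2k}\hat T(\lambda)\,d\lambda\ .$$

On the other hand $X=-2i\,U(DG)U^*$ and $(1-2\lambda\rho)^*\rho=-\rho^*$. The
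previous lemma gives $\omega=-2i\lambda\,U\rho^*R\rho\,U^*$. Hence, by
cyclicity,
$$\Tr X\omega^{2k}=-2i\,(-4)^k\lambda^{2k}\,\hat T(\lambda)\ .$$
The assertion follows from
$4^k\,\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/k!$.
\end{proof}

\subsection{The variation formula}

Let the transverse pair $(P_0,P_1)$ and the gauge $U$ depend smoothly on
$s\in[0,1]$. We define two paths of unitaries by
$$v_j=U^-(j)\,u_j\,U^+(j)^*\ ,\qquad\text{so that}\qquad
P(v_j)=U(j)P_jU(j)^*\ ,$$
and we put $Y=\Phi^*\dot\Phi$.

\begin{lem}
\label{infty}
Let $k\ge1$. Uniformly in $s$,
$$\lim_{\lambda\to\infty}\Tr Y\omega^{2k}
=\tr v_1^*\dot v_1(v_1^*\di v_1)^{2k}-\tr v_0^*\dot v_0(v_0^*\di v_0)^{2k}\ .$$
\end{lem}

\begin{proof}
By \eqref{res},
$$\rho(x,y)=\begin{pmatrix}
1_{x>y}\,e^{-\lambda(x-y)}&e^{-\lambda(x+y)}u_0^*\\
e^{-\lambda(2-x-y)}u_1&1_{x<y}\,e^{-\lambda(y-x)}\end{pmatrix}
+O(e^{-\lambda})\ .$$
After conjugation by $U$ each of the four blocks is a product of
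$e^{-\lambda\ell}$, where $\ell=\ell(x,y)\ge|x-y|$, and a smooth coefficient that
does not depend on $\lambda$. Up to $O(\ell)$ the coefficients equal their
values at $\ell=0$, which are $1,v_0^*,v_1,1$. Both error estimates remain true
after applying $\di$ or $\ra_s$. Moreover $\lambda\ell e^{-\lambda\ell}$ and
$\lambda e^{-\lambda}$ are bounded by $Ce^{-\lambda|x-y|/2}$. Thus
\begin{equation}
\label{asym}
\Phi=\Phi^0-\iota V\kappa^*+K\ ,\qquad
|K|+|\di K|+|\dot K|\le Ce^{-\lambda|x-y|/2}\ ,
\end{equation}
where $\Phi^0=1-2\lambda\rho^0$ and
$$V=\begin{pmatrix}0&v_0^*\\v_1&0\end{pmatrix}\ ,\qquad
(\iota\xi)(x)=\sqrt{2\lambda}\,E(x)\xi\ ,\qquad
(\kappa\xi)(x)=\sqrt{2\lambda}\,E(1-x)\xi\ .$$
Note that $\Phi^0$, $\iota$ and $\kappa$ are annihilated by $\di$ and $\ra_s$.

We estimate kernels in the submultiplicative seminorm
$\|L\|=(\iint|L(x,y)|^2dx\,dy)^{1/2}$, for which
$|\Tr LL'|\le C\|L\|\|L'\|$. The kernels $\iota\dot V\kappa^*$ and
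$\iota(\di V)\kappa^*$ are $O(1)$ in this seminorm, whereas $\dot K$ and $\di K$
are $O(\lambda^{-1/2})$. The kernel $\Phi^*-1$ is bounded pointwise by
$C\lambda e^{-\lambda|x-y|/2}$. So by Young's inequality
$\|\Phi^*L\|\le C\|L\|$ uniformly in $\lambda$. It follows that
$$\Tr Y\omega^{2k}=\tr N\dot V(N\di V)^{2k}+O(\lambda^{-1/2})\ ,\qquad
N:=-\kappa^*\Phi^*\iota\ .$$

Direct integration gives $\iota^*\iota=\kappa^*\kappa=1-q^2$,
$\iota^*\Phi^0\kappa=O(\lambda^2q)$ and $\iota^*K\kappa=O(\lambda^{-1})$. By
\eqref{asym} this implies $N^*\to V$, hence $N\to V^*$. Finally
$$V^*\dot V=\diag(v_1^*\dot v_1,\,-\dot v_0v_0^*)\ ,\qquad
V^*\di V=\diag(v_1^*\di v_1,\,-(\di v_0)v_0^*)\ ,$$
and the assertion follows by cyclicity.
\end{proof}

\begin{prop}
\label{var}
For $k\ge1$
$$\eta_{2k}(P_0,P_1;U)\big|_{s=1}-\eta_{2k}(P_0,P_1;U)\big|_{s=0}
\equiv\cs_{2k}(v_1)-\cs_{2k}(v_0)\ .$$
If $U=1$ for all $s$, this also holds for $k=0$.
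\end{prop}

\begin{proof}
We adjoin odd variables $d\lambda$ and $ds$ and set
$\hat\di=\di+d\lambda\,\ra_\lambda+ds\,\ra_s$. The form
$\hat\omega=\Phi^*\hat\di\Phi=\omega+d\lambda\,X+ds\,Y$ satisfies
$\hat\di\hat\omega=-\hat\omega^2$. An even power of an odd element is a
supercommutator, so
$$\hat\di\Tr\hat\omega^{2k+1}=-\Tr\hat\omega^{2k+2}=0\ .$$
The coefficient of $d\lambda\,ds$ in this equation shows that
$$\ra_s\Tr X\omega^{2k}\equiv\ra_\lambda\Tr Y\omega^{2k}\ .$$
We integrate over $[0,\Lambda]\times[0,1]$, using that $Y=0$ at $\lambda=0$, and
let $\Lambda\to\infty$. Prop.~\ref{cayley} and Lemma \ref{infty} give the first
claim.

By Prop.~\ref{conv} we have $\eta_0=\tr(1+\gamma_0\log w)$ with $\log w=2ia$.
Cauchy's formula and cyclicity give
$\ra_s\tr\log w=\tr w^*\dot w=\tr u_1^*\dot u_1-\tr u_0^*\dot u_0$. This is the
second claim.
\end{proof}

\section{The theorem and its proof}

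\subsection{The Maslov index formula}

Indices are now taken in $\mathbb Z/3$. We say that three gauges $U_0,U_1,U_2$
{\sc match} if $U_j(1-x)=U_{j+1}(x)$ for all $j$ and $0\le x\le\frac12$.

\begin{theorem}
\label{main}
Let $P_0,P_1,P_2\in M_{2n}(\Ai)$ be pairwise transverse Lagrangian projections
and let $U_0,U_1,U_2$ be matching gauges. Then the form
$\sum_j\eta(P_j,P_{j+1};U_j)$ is closed, and
$$\ch\tau(P_0,P_1,P_2)=\Bigl[\sum_{j\in\mathbb Z/3}\eta(P_j,P_{j+1};U_j)\Bigr]
\in H^{dR}_*(\Ai)\ .$$
\end{theorem}

For $U_j=1$ this is the theorem stated in the introduction.

\begin{proof}
First we remove the gauges. Consider the paths
$U_{j,s}(x)=U_j(\frac12+s(x-\frac12))$. They satisfy $U_{j,s}(1)=U_{j+1,s}(0)$,
so the Chern--Simons terms of Prop.~\ref{var} cancel in the sum over $j$. In
degree zero the gauges play no role. Hence, modulo $\equiv$, we may replace all
$U_j$ by their common value $U_*$ at $x=\frac12$. Conjugation by $U_*$ gives
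$$\eta(P_j,P_{j+1};U_*)=\eta(U_*P_jU_*^*,U_*P_{j+1}U_*^*)$$
and preserves the Maslov index. Thus we may assume that $U_j=1$.

For a pairwise transverse triple ${\bf u}=(u_0,u_1,u_2)$ let
$\Sigma({\bf u})=\sum_j\eta(u_j,u_{j+1})$. By the same cancellation in
Prop.~\ref{var}, the form $\Sigma({\bf u})$ is constant modulo $\equiv$ along
smooth paths of such triples. It is clearly additive under direct sums. The
reflection $x\mapsto1-x$ interchanges the two boundary conditions and reverses
the signs of $D$ and $R$. Therefore
$\Sigma(\check{\bf u})=-\Sigma({\bf u})$ for $\check{\bf u}=(u_2,u_1,u_0)$.

Let $g\in M_n(\Ai)$ be unitary. Conjugation by rotations joins $\diag(g,1)$ to
$\diag(1,g)$. Multiplying ${\bf u}\oplus\check{\bf u}$ from the left by this
path, we obtain
$$\Sigma(g{\bf u})-\Sigma({\bf u})=\Sigma(g{\bf u}\oplus\check{\bf u})
\equiv\Sigma({\bf u}\oplus g\check{\bf u})=\Sigma({\bf u})-\Sigma(g{\bf u})\ .$$
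Hence $\Sigma(g{\bf u})\equiv\Sigma({\bf u})$. We take $g=u_2^*$. With $p$ and
$F$ as in Lemma \ref{normal} it follows that
$$\Sigma({\bf u})\equiv\eta(-1,-iF)+\eta(-iF,1)+\eta(1,-1)\ .$$

For the pairs $(1,-1)$ and $(-1,1)$ we have $R=0$ and $a=\pi/2$, so their
$\eta$-forms vanish. The path $v(s)=e^{-isF}$ runs from $1$ through $-iF$ to
$-1$. We apply Prop.~\ref{var} to the transverse pairs $(-1,v(s))$ for
$s\in[0,\frac\pi2]$ and $(v(s),1)$ for $s\in[\frac\pi2,\pi]$:
$$\eta(-1,-iF)\equiv\cs(v|_{[0,\pi/2]})\ ,\qquad
\eta(-iF,1)\equiv\cs(v|_{[\pi/2,\pi]})\ .$$
By Lemma \ref{bott} the sum is $\ch(p)-\ch(1-p)$. This form is closed and
represents $\ch\tau(P_0,P_1,P_2)$ by Lemma \ref{normal}.
\end{proof}

\subsection{Dependence on the gauge}
\label{depend}

The adapted gauges $U_{j,\ve}$ in the proof of the formula in
\cite[\S\S2.1.2, 4.4.5]{w1} are restrictions of a single section over the
surface. That section is constant away from the boundary, and near each
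boundary component it is a function of the distance to that component. So these
gauges match. Theorem \ref{main} applies to them for every $\ve$, hence also to
the limits of the forms $\eta(P_j,P_{j+1};U_{j,\ve})$ as $\ve\to0$. This is the
formula under the second reading of the definition. In fact no limit is needed:
if $\ve$ merely rescales the gauges near the boundary, then by Prop.~\ref{var}
each of these forms is independent of $\ve$ modulo $\equiv$.

The matching condition cannot be dropped. For the pair $(1,-1)$ the gauge $1$ is
adapted and has $\eta$-form zero. Let $p$ be a selfadjoint projection and
$F=2p-1$. Let $\chi$ be a smooth real function equal to $1$ near $0$ and to $0$
on $[1,\infty)$. For $\ve<\frac12$ the gauge
$$U_\ve(x)=\diag(1,e^{2\pi i\chi(x/\ve)F})$$
is adapted as well, and it equals $1$ at $x=0$ and on $[\ve,1]$. Replacing
$\chi$ by $s\chi$ joins it to the gauge $1$, with $v_0=e^{2\pi isF}$ and
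$v_1=-1$. Prop.~\ref{var} and the calculation in Lemma \ref{bott} yield
$$\eta_{2k}(1,-1;U_\ve)\equiv2\bigl(\ch_{2k}(p)-\ch_{2k}(1-p)\bigr)
=4\ch_{2k}(p)\ ,\qquad k\ge1\ ,$$
for every $\ve$. For the Bott projection over $\Ai=C^\infty(S^2)$ and $k=1$ this
class is nonzero, as one sees by passing to ordinary differential forms and
integrating over $S^2$.

\end{document}
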